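\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\udim}{\overline{\dim}_{\Phi}}
\newcommand{\ldim}{\underline{\dim}_{\Phi}}

\begin{document}
\title[Attainable Assouad dimensions of complementary sets]{The attainable Assouad dimensions of complementary sets of an arbitrary sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complementary sets of a positive, decreasing, summable sequence $a$ are obtained by removing from an interval of length $\sum a_j$ disjoint open intervals of lengths $a_j$. For every such sequence we determine all the pairs formed by the Lower Assouad and Assouad dimensions of a complementary set. The answer depends on the upper Banach density of the dyadic scales at which $a$ has many terms. When this density is positive the pairs fill a rectangle, and when it is zero the two dimensions take no values other than $0$ and $1$. This answers the questions left open by Garc\'ia, Hare and Mendivil. We also prove that the attainable $\Phi$-dimensions form an interval, for every sequence, as soon as $\Phi(R)|\log R|\to\infty$.
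\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Assouad dimension, $\dim_A$, and the Lower Assouad dimension, $\dim_L$, of compact subsets of the line. These measure the fastest and the slowest growth of covering numbers that can be seen in a set, at any location and between any two scales. All the classical dimensions of a compact set lie between them; the book \cite{Fr} is a general reference.

Let $a=\{a_j\}$ be a positive, decreasing sequence with finite sum $L$. A complementary set of $a$ is what remains of $[0,L]$ after disjoint open intervals of lengths $a_1,a_2,\dots$ have been removed, and $\mathscr C_a$ denotes the family of these sets. Two distinguished members are the countable set $D_a$, whose gaps are in monotone order, and the associated Cantor set $C_a$, whose gaps are distributed as evenly as possible. One would like to know how far a dimension can be changed by rearranging the gaps.

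The question goes back to Besicovitch and Taylor \cite{BT}, who found that the Hausdorff dimensions fill $[0,\dim_HC_a]$, whatever the sequence. Packing measures were treated in \cite{HMZ} and intermediate dimensions in \cite{AM,An}, while the box dimensions are constant on $\mathscr C_a$ \cite{Fal}. A recent survey is \cite{ACM}.

The Assouad-type dimensions were taken up by Garc\'ia, Hare and Mendivil \cite{GHM}. Write $\alpha=\dim_LC_a$ and $\beta=\dim_AC_a$. They proved that $\dim_LE\le\alpha$ and $\dim_AE\ge\beta$ for all $E\in\mathscr C_a$. They also showed that the Assouad dimensions fill $[\beta,1]$ if $a$ is doubling, meaning $\sup a_j/a_{2j}<\infty$, and that the Lower Assouad dimensions fill $[0,\alpha]$ under the separation condition $\sup s_{n+1}/s_n<1/2$, where $s_n=2^{-n}\sum_{j\ge2^n}a_j$. On the other hand, they gave a sequence whose attainable Assouad dimensions are just $0$ and $1$. Their paper ends by asking for the structure of the two sets of values when these hypotheses fail. In particular it asks whether either set can be $[0,1]$, and whether the Lower Assouad dimensions can form the set $\{0,1\}$. As far as we know there has been no progress on this; compare \cite[Section 3]{An}.

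Here we solve the problem for all sequences, and for the two dimensions simultaneously. Let $n_k$ be the number of terms of $a$ in $(2^{-k-1},2^{-k}]$ and put
\[
\delta(a)=\lim_{M\to\infty}d^*\bigl(\{k:n_k\ge M\}\bigr),
\]
where $d^*$ is upper Banach density. Our main result, Theorem \ref{main}, states that
\[
\{(\dim_LE,\dim_AE):E\in\mathscr C_a\}=
\begin{cases}
[0,\alpha]\times[\beta,1]&\text{if }\delta(a)>0,\\
\{0,\alpha\}\times\{\beta,1\}&\text{if }\delta(a)=0\text{ and }\sup n_k=\infty,\\
\{(0,0)\}&\text{if }\sup n_k<\infty.
\end{cases}
\]
In the second case $\alpha,\beta\in\{0,1\}$, and in all cases each attainable pair is attained by a Cantor set. Thus one condition decides the matter for both dimensions, and the two dimensions can be prescribed independently. The particular questions above all have affirmative answers. These results are in Subsection \ref{attainable}. They rest on a zero--one law, proved in Subsection \ref{zero}, and on a construction carried out in Subsection \ref{construction}. From \cite{GHM} we borrow the plan of letting small blocks accumulate at a point and storing the unused gaps in a Cantor set. Banach densities have appeared before in formulas for the Assouad dimensions of Moran sets; see \cite{FY}.

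In Section \ref{phi} we turn to the $\Phi$-dimensions of \cite{GHM2}. That paper obtains intervals of attainable values for regular (`level comparable') sequences and for functions $\Phi$ having a limit at $0$. We show that neither assumption is needed when $\Phi(R)|\log R|\to\infty$.

Section \ref{prelim} contains the notation and the covering estimates used throughout. The proofs are self-contained.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}$\empty$

\textbf{Assouad-type dimensions.} Let $B(x,R)=[x-R,x+R]$, and let $N_r(K)$ be the least number of closed balls of radius $r$ that cover $K$. For a non-empty compact $E\subset\mathbb R$, $\dim_AE$ is the infimum of the $t$ for which there are $C,\rho>0$ with
\[
N_r(B(x,R)\cap E)\le C(R/r)^t\qquad\text{for all }x\in E,\ 0<r<R<\rho,
\]
and $\dim_LE$ is the supremum of the $t$ for which there are $C,\rho>0$ such that the opposite inequality holds in the same range. It suffices to test radii that are powers of $2$. The letters $c,C$ stand for positive constants whose values may vary, and $u\asymp v$ means $cv\le u\le Cv$.

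\medskip
\textbf{Complementary sets.} A \emph{gap} of a compact set $K\subset\mathbb R$ is a bounded component of $\mathbb R\setminus K$. Throughout, $a$ is a positive, decreasing (that is, non-increasing) sequence with sum $L<\infty$. The family $\mathscr C_a$ consists of the compact sets with convex hull $[0,L]$ whose gap lengths, with multiplicity, are the terms of $a$. They all have Lebesgue measure zero. With $x_j=\sum_{i\ge j}a_i$, we put $D_a=\{0\}\cup\{x_j:j\ge1\}$.

To obtain $C_a$, call $[0,L]$ the interval of step $0$. From the $j$th of the $2^n$ intervals of step $n$, counted from the left, remove a gap of length $a_{2^n+j-1}$; this leaves the intervals of step $n+1$. The gaps are positioned so that the length of each interval is the sum of the gaps eventually removed from it. We always write $\alpha=\dim_LC_a$ and $\beta=\dim_AC_a$.

\medskip
\textbf{Scale density.} A length in $(2^{-k-1},2^{-k}]$ is said to have \emph{scale} $k\in\mathbb Z$. Let $n_k$ be the number of terms of $a$ of scale $k$, and $S_M=\{k:n_k\ge M\}$. The upper Banach density of $S\subset\mathbb Z$ is
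\[
d^*(S)=\lim_{n\to\infty}\frac1n\max_k\#(S\cap[k,k+n))=\inf_{n\ge1}\frac1n\max_k\#(S\cap[k,k+n)),
\]
the two expressions being equal by subadditivity. We call $\delta=\delta(a)=\inf_{M\ge1}d^*(S_M)$ the \emph{scale density} of $a$. It will be used through the following two facts.
\begin{enumerate}[(D1)]
\item For every $\eps>0$ there are $M$ and $C$ such that $\#(S_M\cap[k,l))\le(\delta+\eps)(l-k)+C$ for all $k\le l$.
\item For all $M$ and $n$ there are arbitrarily large $k$ with $\#(S_M\cap[k,k+n))\ge\delta n$.
\end{enumerate}
The first is immediate. For the second, use $d^*(S_{M'})\ge\delta$ with $M'\ge M$ large, noting that $\min S_{M'}\to\infty$ as $M'\to\infty$.

\subsection{Covering numbers}

For a finite or infinite family $b=\{b_j\}$ of positive numbers with sum $\|b\|<\infty$, define
\[
\nu_b(r)=\sum_j\min(b_j/r,1),\qquad r>0.
\]
If $b$ is non-empty, then
\begin{equation}\label{mono}
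1\le\frac{\nu_b(r)}{\nu_b(R)}\le\frac Rr\qquad\text{for }0<r\le R.
\end{equation}
We have $\nu_b(r)\le\|b\|/r$, with equality when no term exceeds $r$. It follows that $\nu_b(r)\ge1$ if and only if $r\le\|b\|$. If $b$ is infinite, then $\nu_b(r)\to\infty$ as $r\to0$. The next estimate is classical; see \cite[Section 3.2]{Fal}.

\begin{lemma}\label{cover}
Let $K\subset\mathbb R$ be a non-empty compact null set with gap lengths $b$. Then
\[
\tfrac14(1+\nu_b(r))\le N_r(K)\le1+\nu_b(r).
\]
The upper bound also holds for the cardinality of any subset of $K$ whose points are more than $r$ apart.
\end{lemma}

\begin{proof}
The $r/2$-neighbourhood of $K$ has measure $r+\sum\min(b_j,r)=r(1+\nu_b(r))$. This is at most $4rN_r(K)$. It is at least $r\,\#X$ if the points of $X\subset K$ are more than $r$ apart, and a maximal such $X$ has $\#X\ge N_r(K)$.
\end{proof}

\subsection{Local covering numbers of the associated Cantor set}

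The dimension formulas for $C_a$ in \cite{GHM} have the following pointwise version. It is important for us that the constants do not depend on the sequence.

\begin{proposition}\label{homog}
Let $b$ be an infinite, decreasing, summable sequence. For $x\in C_b$ and $0<r\le R\le\|b\|$,
\[
\frac1{32}\,\frac{\nu_b(r)}{\nu_b(R)}\le N_r(B(x,R)\cap C_b)\le66\,\frac{\nu_b(r)}{\nu_b(R)}.
\]
If $\nu_b(R)\ge32$, there is $x\in C_b$ with $B(x,R)\subset(0,\|b\|)$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_b$. For an interval $I$ of step $n$, let $\nu_I$ be the corresponding function for the gaps inside $I$. For each $m\ge n$, exactly $2^{m-n}$ of those gaps have index in $[2^m,2^{m+1})$. Since $f_j=\min(b_j/r,1)$ is decreasing,
\[
\sum_{m\ge n}2^{m-n}f_{2^{m+1}}\le\nu_I(r)\le\sum_{m\ge n}2^{m-n}f_{2^m}.
\]
By Cauchy condensation and $f_j\le1$, we obtain for all $r>0$
\begin{equation}\label{step}
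2^{-n-1}\nu(r)-1\le\nu_I(r)\le2^{1-n}\nu(r).
\end{equation}

For the lower bound, choose $n\ge2$ with $2^{n-2}\le\nu(R)<2^{n-1}$, and let $I$ be the interval of step $n$ containing $x$. Then $\nu_I(R)<1$, so $|I|<R$ and $I\subset B(x,R)$. Lemma \ref{cover} and \eqref{step} give $N_r(I\cap C_b)\ge2^{-n-3}\nu(r)\ge\nu(r)/(32\nu(R))$.

For the upper bound, if $\nu(R)<8$ it is enough to note that $N_r(C_b)\le2\nu(r)$. Otherwise choose $n\ge0$ with $2^{n+3}\le\nu(R)<2^{n+4}$. Every interval $I$ of step $n$ has $|I|\ge R\nu_I(R)\ge3R$, so $B(x,R)$ meets at most two of them. Hence
\[
N_r(B(x,R)\cap C_b)\le2(1+2^{1-n}\nu(r))\le66\,\nu(r)/\nu(R).
\]
If $\nu(R)\ge32$, then $n\ge2$, and any point of $C_b$ in the second interval of step $n$ has the last property.
\end{proof}

In particular, for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{indices}
C_\eps^{-1}(R/r)^{\alpha-\eps}\le\frac{\nu_a(r)}{\nu_a(R)}\le C_\eps(R/r)^{\beta+\eps}\qquad\text{for }0<r\le R\le L.
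\end{equation}
Here \eqref{mono} is used to pass from small $R$ to all $R\le L$. We also recover the extremal property of $C_a$ proved in \cite{GHM}, in a form that applies to each pair of radii separately.

\begin{proposition}\label{extremal}
There are absolute constants $c,C$ such that, for $E\in\mathscr C_a$ and $0<r\le R\le L$,
\[
\min_{x\in E}N_r(B(x,R)\cap E)\le C\frac{\nu_a(r)}{\nu_a(R)},\qquad
\max_{x\in E}N_r(B(x,R)\cap E)\ge c\frac{\nu_a(r)}{\nu_a(R)}.
\]
Consequently $\dim_LE\le\alpha$ and $\dim_AE\ge\beta$.
\end{proposition}

\begin{proof}
Let $X\subset E$ be a maximal set of points more than $R$ apart. Then $\#X\asymp\nu_a(R)$ by Lemma \ref{cover}. The balls $B(x,R)$, $x\in X$, cover $E$, and a ball of radius $r$ meets at most four of them. So $\sum_{x\in X}N_r(B(x,R)\cap E)\asymp N_r(E)\asymp\nu_a(r)$, which gives both inequalities. The last assertion follows from Proposition \ref{homog}.
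\end{proof}

\section{The Assouad-type dimensions of complementary sets}

\subsection{Sequences of scale density zero}\label{zero}

Let $E\in\mathscr C_a$. By an \emph{$r$-component} of $E$ we mean one of the closed intervals, possibly degenerate, that remain when the gaps longer than $r$ are removed from $[0,L]$. We begin with two familiar facts: a subset of the line of Assouad dimension less than one is porous \cite{Luu}, and a set of positive Lower Assouad dimension is uniformly perfect \cite{KLV}.

\begin{lemma}\label{components}
Let $E\in\mathscr C_a$. There is $A\ge1$ such that the following hold for all small $r$.
\begin{enumerate}[(i)]
\item If $\dim_AE<1$, every $r$-component has length at most $Ar$.
\item If $\dim_LE>0$, then $\diam(B(x,r)\cap E)\ge r/A$ for all $x\in E$, and every $r$-component has length at least $r/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose an $r$-component with left endpoint $x$ is longer than $Ar$. Every point of $[x,x+Ar]$ is within $r$ of $B(x,Ar)\cap E$, so $A/4\le N_r(B(x,Ar)\cap E)$. For small $r$ the right side is at most $CA^t$, with $t<1$ and $C$ independent of $A$. This is impossible if $A$ is large.

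(ii) For large $A$ and small $r$ we have $N_{r/A}(B(x,r)\cap E)>1$, which gives the first claim. The gaps of $B(x,r)\cap E$ have length at most $r$, so this set lies in the $r$-component of $x$.
\end{proof}

\begin{theorem}\label{zeroone}
If $\delta(a)=0$, then $\dim_AE$ and $\dim_LE$ belong to $\{0,1\}$ for every $E\in\mathscr C_a$. If $\{n_k\}$ is bounded, both are $0$.
\end{theorem}

\begin{proof}
Let $x\in E$, let $k$ be large, and put $K=B(x,2^{-k})\cap E$. All gaps of $K$ are gaps of $E$ and have scale at least $k$. For $l\ge k$, let $g_l\le n_l$ be the number of gaps of $K$ of scale $l$, let $P_l=\sum_{k\le j<l}g_j$, and let $W_l$ be the total length of the gaps of $K$ of scale at least $l$. By Lemma \ref{cover},
\begin{equation}\label{PW}
N_{2^{-l}}(K)\asymp1+P_l+2^lW_l.
\end{equation}
If $n_j\le M$ for all $j$, the right side is at most $1+M(l-k)+2M$. Then $\dim_AE=0$, which proves the last statement.

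In general, removing from the convex hull of $K$ its $P_l$ gaps longer than $2^{-l}$ leaves $P_l+1$ intervals of total length $W_l$. Each lies in a $2^{-l}$-component of $E$, and all but the first and the last are whole components. Given $\eps>0$, use (D1) to choose $M$ such that
\[
w:=\#(S_M\cap[k,l))\le\eps(l-k)+C_\eps\qquad\text{for all }k\le l.
\]
The constant $A$ below comes from Lemma \ref{components} and does not depend on $\eps$. No constant depends on $x$, $k$ or $l$.

\smallskip
\noindent\emph{Assouad dimension.} Suppose $\dim_AE<1$. Then $2^lW_l\le A(1+P_l)$, and hence $g_l\le2^{l+1}W_l\le2A(1+P_l)$. So in passing from $l$ to $l+1$, the quantity $1+P_l$ is multiplied by at most $1+2A$. If $l\notin S_M$, it increases by at most $M$. Since $P_k=0$, induction gives
\[
1+P_l\le(1+2A)^w(1+M(l-k)).
\]
By \eqref{PW}, $N_{2^{-l}}(K)\le C(1+P_l)$. Therefore $\dim_AE\le\eps\log_2(1+2A)$, and letting $\eps\to0$ gives $\dim_AE=0$.

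\smallskip
\noindent\emph{Lower Assouad dimension.} Suppose $0<\sigma<\dim_LE$, and put $V_l=2^lW_l$. Counting whole components gives $P_l-1\le AV_l$. Also $1\le AV_l$, because $B(x,2^{-l})\cap E$ lies in one of the $P_l+1$ intervals. Thus $1+P_l\le3AV_l$, and \eqref{PW} yields
\[
V_l\asymp N_{2^{-l}}(K)\ge c\,2^{\sigma(l-k)}.
\]
Since $W_l\le W_{l+1}+2^{-l}g_l$, we have
\[
\frac{W_l}{W_{l+1}}\le1+\frac{2g_l}{V_{l+1}}.
\]
The right side never exceeds $1+6A$, as $g_l\le P_{l+1}$. For $l\notin S_M$ it is at most $1+CM2^{-\sigma(l-k)}$, and the product of these last quantities over all $l\ge k$ converges. Hence $W_k/W_l\le C_M(1+6A)^w$, and
\[
N_{2^{-l}}(K)\ge cV_l=c\,2^{l-k}V_k\frac{W_l}{W_k}\ge c_M2^{l-k}(1+6A)^{-w}.
\]
It follows that $\dim_LE\ge1-\eps\log_2(1+6A)$ for every $\eps>0$. So $\dim_LE=1$.
\end{proof}

When both parts of Lemma \ref{components} apply, the scales with many terms even occur with bounded spacing.

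\begin{corollary}\label{syndetic}
If $0<\alpha\le\beta<1$, there is $q$ such that, for every $M$, the set $S_M$ meets $[k,k+q)$ for all sufficiently large $k$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{components} to $C_a$ and take $2^q>A^2$. For large $k$, a $2^{-k}$-component is too long to be a $2^{-k-q}$-component, so it contains a gap of scale in $[k,k+q)$. The number of $2^{-k}$-components tends to infinity, and therefore so does $n_k+\dots+n_{k+q-1}$.
\end{proof}

\subsection{Constructing complementary sets}\label{construction}

We will split $a$ into infinitely many subsequences and put their associated Cantor sets side by side. The first lemma expresses the covering numbers of the result in terms of the subsequences.

\begin{lemma}\label{glue}
Let $b^0,b^1,\dots$ be a partition of $a$ into infinite subsequences whose sums $L_i$ satisfy $L_{i+1}\le L_i/2$. Put $\nu_i=\nu_{b^i}$ and $z_i=\sum_{j\ge i}L_j$. Let $E_i=z_{i+1}+C_{b^i}$ and $E=\{0\}\cup\bigcup_iE_i$. Then $E$ is a Cantor set in $\mathscr C_a$, and the following hold, with absolute constants in (i) and (ii).
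\begin{enumerate}[(i)]
\item For $x\in E$ and $0<r\le R\le L_0$, there is $i$ with $R\le4L_i$ and $N_r(B(x,R)\cap E)\ge c\,\nu_i(r)/\nu_i(R)$.
\item If $0<r\le R$ and $\nu_i(R)\ge32$, there is $x\in E$ with $N_r(B(x,R)\cap E)\asymp\nu_i(r)/\nu_i(R)$.
\item If $t\ge0$ and $\nu_i(r)/\nu_i(R)\le C(R/r)^t$ for all $i$ and all $0<r\le R\le L_i$, then $\dim_AE\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex hull of $E_i$ is $[z_{i+1},z_i]$. So $E$ is compact and perfect, and its gaps are those of the sets $E_i$. Note that $z_i\le2L_i$.

(i) Let $j$ be the largest index with $L_j\ge R/4$, so that $z_{j+1}<R/2$. Put $y=\max(x,z_{j+1})$. Then $y\in E_i$ for some $i\le j$, and $B(y,R/4)\subset B(x,R)$. If $r\le R/4$, apply Proposition \ref{homog} to $B(y,R/4)\cap E_i$ and use \eqref{mono}. If $r>R/4$, then $\nu_i(r)/\nu_i(R)\le4$ and the claim is trivial.

(ii) By the last part of Proposition \ref{homog}, there is $x\in E_i$ with $B(x,R)\cap E=B(x,R)\cap E_i$. Now apply the first part.

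(iii) The sets $E_i$ with $L_i\le r$ lie in $[0,2r]$, which is a single ball of radius $r$. A ball $B(x,R)$ meets at most two of the $E_i$ with $L_i>2R$, and at most $2+\log_2(R/r)$ indices have $r<L_i\le2R$. Therefore
\begin{equation}\label{count}
N_r(B(x,R)\cap E)\le1+\bigl(4+\log_2(R/r)\bigr)\max_{i:L_i>r}N_r(B(x,R)\cap E_i).
\end{equation}
If $B(x,R)\cap E_i$ is non-empty, it lies in a ball of radius $\min(2R,L_i)$ centred in $E_i$. By Proposition \ref{homog} the maximum is at most $C(R/r)^t$, and (iii) follows.
\end{proof}

For $i\ge1$, the subsequence $b^i$ will consist of a finite \emph{head}, which produces the desired dimension, and an infinite \emph{tail}, which imitates $a$. To keep these disjoint we partition $a$ into the subsequences
\[
a^{(p)}=\{a_j:j\equiv2^p\ (\mathrm{mod}\ 2^{p+1})\},\qquad p\ge0.
\]
Heads are taken from $a^{(1)}$, tails from the $a^{(p)}$ with $p\ge2$, and $a^{(0)}$ is left for $b^0$. The terms of a given scale have consecutive indices, so $a^{(1)}$ has at least $\lfloor n_k/4\rfloor$ terms of scale $k$. Since $\min(a_j/r,1)$ is decreasing in $j$ and at most $1$, comparing each term of $a^{(p)}$ with the $2^{p+1}$ terms of $a$ on either side of it gives
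\begin{equation}\label{thin}
\bigl|\nu_{a^{(p)}}(r)-2^{-p-1}\nu_a(r)\bigr|\le1.
\end{equation}
Moreover, any subsequence $b^0$ of $a$ that contains $a^{(0)}$ satisfies
\begin{equation}\label{rest}
\nu_a/2\le\nu_{b^0}\le\nu_a\qquad\text{and}\qquad\|b^0\|\ge L/2.
\end{equation}

\begin{lemma}\label{tail}
Let $h$ consist of $H\ge1$ terms of $a^{(1)}$, all greater than $\rho$, and suppose $\nu_a(\rho)\ge8H$. Choose $p\ge2$ so that $\theta=2^{-p-1}$ satisfies $H\le\theta\nu_a(\rho)<2H$. Let $b$ consist of $h$ and the terms of $a^{(p)}$ not exceeding $\rho$. Then $\|b\|\le4\|h\|$ and
\[
\nu_h(r)\le\nu_b(r)\le4\nu_h(r)\quad(r\ge\rho),\qquad
\tfrac14\theta\nu_a(r)\le\nu_b(r)\le3\theta\nu_a(r)\quad(r\le\rho).
\]
\end{lemma}

\begin{proof}
Let $b'$ be the added terms. By \eqref{thin}, $\nu_{a^{(p)}}(\rho)\le3H$. For $r\ge\rho$ this gives
\[
\nu_{b'}(r)=(\rho/r)\nu_{b'}(\rho)\le3H\rho/r\le3\nu_h(r).
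\]
The first estimate follows, and taking $r$ large gives $\|b\|\le4\|h\|$.

For $r\le\rho$ we have $\nu_b(r)=H+\nu_{b'}(r)$. At most $3H$ terms of $a^{(p)}$ exceed $\rho$, so \eqref{thin} shows that $\theta\nu_a(r)-4H\le\nu_{b'}(r)\le\theta\nu_a(r)+1$. Since $1\le H\le\theta\nu_a(r)$, the second estimate follows.
\end{proof}

We now choose the heads. The difficulty is that a set of scales of positive density may have long holes, in which no gaps are available. We therefore measure progress by the number of available scales passed, normalized by $\delta$. By (D1) this count never runs appreciably ahead of the true number of scales, and by (D2) it keeps up with it on suitable windows.

\begin{lemma}\label{head}
Assume $\{n_k\}$ is unbounded. Let $s\in[0,\alpha]$ and $t\in[\beta,1]$, and suppose that either $\delta>0$ or $s,t\in\{0,1\}$. Let $\gamma\in\{s,t\}$. For each $i\ge1$ there is $H_i$ with the following property. For arbitrarily large $k$, there are $m\ge i$ and a family $h$ of at most $H_i$ terms of $a^{(1)}$, with scales in $[k,k+m]$, such that for every $\eps>0$:
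\begin{enumerate}[\rm(H1)]
\item $32\le\nu_h(2^{-k})\le C$;
\item $C_\eps^{-1}(R/r)^{s-\eps}\le\nu_h(r)/\nu_h(R)\le C_\eps(R/r)^{t+\eps}$ for $2^{-k-m}\le r\le R\le2^{-k}$;
\item $C_\eps^{-1}2^{(\gamma-\eps)m}\le\nu_h(2^{-k-m})\le C_\eps2^{(\gamma+\eps)m}$.
\end{enumerate}
The constants $C,C_\eps$ do not depend on $i$ or $k$.
\end{lemma}

\begin{proof}
In this proof no constant depends on $i$ or $k$. We will choose $k$, $m$, a set $T\subset\{0,\dots,m\}$ and a function $\phi$ on $\{0,\dots,m\}$ with $\phi(0)=0$, such that
\begin{equation}\label{profile}
\sum_{j\in T}2^{\phi(j)}\min(1,2^{l-j})\asymp2^{\phi(l)}\qquad\text{for }0\le l\le m.
\end{equation}
The head $h$ will have $\lceil64\cdot2^{\phi(j)}\rceil$ terms of scale $k+j$ for each $j\in T$. These terms are available in $a^{(1)}$ provided $k+T\subset S_M$ with $M\ge2^{9+\max\phi}$. In each case $m$ and $\max\phi$ will be bounded in terms of $i$, which gives $H_i$.

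The left side of \eqref{profile} increases with $l$, so $\phi$ is bounded below by a constant and the rounding changes each multiplicity by a bounded factor. A term of scale $k+j$ contributes between $\frac12\min(1,2^{l-j})$ and $\min(1,2^{l-j})$ to $\nu_h(2^{-k-l})$. Hence
\[
\nu_h(2^{-k-l})\asymp2^{\phi(l)}\qquad\text{for }0\le l\le m.
\]
In each case there will be $j\in T$ with $\phi(j)=j$, so (H1) holds. By \eqref{mono}, (H2) and (H3) reduce to the corresponding bounds on $\phi(l')-\phi(l)$ and on $\phi(m)$. Also by \eqref{mono}, the left inequality of (H2) is automatic when $s=0$, and the right one when $t=1$.

\smallskip
\noindent\emph{Case 1: $\gamma\in\{0,1\}$.} Put $m=i$, $\phi(l)=\gamma l$ and $T=\{\gamma m\}$. There are arbitrarily large suitable $k$ because $\{n_k\}$ is unbounded. The two sides of \eqref{profile} are equal, and (H2), (H3) hold since $s\le\gamma\le t$.

\smallskip
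\noindent\emph{Case 2: $0<s\le t<1$.} Then $0<\alpha\le\beta<1$. Take $q$ from Corollary \ref{syndetic} and put $M=2^{9+iq}$. For any large $k\in S_M$ we can find $T=\{0=j_0<\dots<j_i=m\}$ with consecutive differences at most $q$ and $k+T\subset S_M$. Put $\phi(l)=\gamma l$. The sum in \eqref{profile} is at least $2^{\gamma(l-q)}$ and at most
\[
\sum_{j\le l}2^{\gamma j}+\sum_{j>l}2^{\gamma j+l-j}\le C2^{\gamma l}.
\]
Again (H2) and (H3) hold since $s\le\gamma\le t$.

\smallskip
In the remaining cases $0<\gamma<1$, so $\delta>0$, and either $s=0$ or $t=1$. Put $n=\lceil(i+1)/\delta\rceil$ and $M=\lceil2^{9+n/\delta}\rceil$. By (D2) there are arbitrarily distant windows of $n$ consecutive scales containing at least $\delta n$ elements of $S_M$. In such a window let $k$ and $k+m$ be the first and last of these elements, and let $k+T$ be the set of all of them. Then $0,m\in T$ and $i\le m<n$. Define
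\[
\tau(l)=\delta^{-1}\#(T\cap[0,l)).
\]
We claim that
\begin{equation}\label{clock}
\tau(m)\ge m-\delta^{-1},\qquad0\le\tau(l')-\tau(l)\le(1+\eps)(l'-l)+C_\eps\quad(0\le l\le l'\le m).
\end{equation}
The first inequality holds because $\#T\ge\delta n$. For the second, let $M_\eps$ be given by (D1) with $\eps\delta$ in place of $\eps$. If $M\ge M_\eps$, then $k+T\subset S_{M_\eps}$ and (D1) applies. Otherwise $\#T\le n\le M<M_\eps$, and the inequality holds once $C_\eps\ge M_\eps/\delta$. In both cases below, $\max\phi\le n/\delta$, as required.

\smallskip
\noindent\emph{Case 3: $s=0$ and $0<\gamma=t<1$.} Put $\phi=\gamma\tau$. By \eqref{clock},
\[
\phi(l')-\phi(l)\le(\gamma+\eps)(l'-l)+C_\eps,\qquad\phi(m)\ge\gamma m-C.
\]
These give (H2) and (H3) once \eqref{profile} is checked. The terms of \eqref{profile} with $j\le l$ form a non-empty geometric progression of ratio $2^{\gamma/\delta}>1$, whose last term lies between $2^{\phi(l)-\gamma/\delta}$ and $2^{\phi(l)}$. Their sum is therefore comparable to $2^{\phi(l)}$. Taking $\eps=(1-\gamma)/2$, we see that a term with $j>l$ is at most $C2^{\phi(l)}2^{-(1-\gamma)(j-l)/2}$. This proves \eqref{profile}.

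\smallskip
\noindent\emph{Case 4: $t=1$ and $0<\gamma=s<1$.} Put $\phi(l)=l-(1-\gamma)\tau(l)$. By \eqref{clock},
\[
\phi(l')-\phi(l)\ge(\gamma-\eps)(l'-l)-C_\eps,\qquad\phi(m)\le\gamma m+C,
\]
and again it only remains to check \eqref{profile}. The terms with $j\ge l$ equal $2^{l-(1-\gamma)\tau(j)}$. They form a non-empty geometric progression of ratio $2^{-(1-\gamma)/\delta}<1$ with first term $2^{\phi(l)}$. Taking $\eps=\gamma/2$, a term with $j<l$ is at most $C2^{\phi(l)}2^{-\gamma(l-j)/2}$. This proves \eqref{profile} and completes the proof.
\end{proof}

\subsection{The attainable values}\label{attainable}

Put $\Delta(a)=\{(\dim_LE,\dim_AE):E\in\mathscr C_a\}$.

\begin{theorem}\label{main}
Let $a$ be any positive, decreasing, summable sequence, and let $\alpha=\dim_LC_a$, $\beta=\dim_AC_a$.
\begin{enumerate}[(i)]
\item If $\delta(a)>0$, then $\Delta(a)=[0,\alpha]\times[\beta,1]$.
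\item If $\delta(a)=0$ and $\{n_k\}$ is unbounded, then $\alpha,\beta\in\{0,1\}$ and $\Delta(a)=\{0,\alpha\}\times\{\beta,1\}$.
\item If $\{n_k\}$ is bounded, then $\Delta(a)=\{(0,0)\}$.
\end{enumerate}
Every point of $\Delta(a)$ is attained by a Cantor set in $\mathscr C_a$.
\end{theorem}

\begin{proof}
Proposition \ref{extremal} and Theorem \ref{zeroone} show that $\Delta(a)$ is contained in the stated set, and that $\alpha,\beta\in\{0,1\}$ in (ii). In (iii) the point $(0,0)$ is attained by $C_a$. So let $(s,t)$ belong to the set stated in (i) or (ii). The hypotheses of Lemma \ref{head} are then satisfied.

Let $\gamma_i=s$ for odd $i$ and $\gamma_i=t$ for even $i$. For $i=1,2,\dots$ in turn, take $k_i$, $m_i$ and a head $h_i$ from Lemma \ref{head} with $\gamma=\gamma_i$. Extend $h_i$ to a sequence $b^i$ by Lemma \ref{tail} with $\rho_i=2^{-k_i-m_i-1}$, and let $p_i$ be the integer used there. As $k_i\to\infty$ with $i$ fixed,
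\[
\nu_a(\rho_i)/\#h_i\ge\nu_a(2^{-k_i})/H_i\to\infty,\qquad L_i:=\|b^i\|\le4H_i2^{-k_i}\to0.
\]
Thus, by taking $k_i$ large, we can ensure that Lemma \ref{tail} applies, that $L_1\le L/4$, and that for $i\ge2$
\[
k_i>k_{i-1}+m_{i-1},\qquad p_i>p_{i-1},\qquad L_i\le L_{i-1}/2.
\]
The $b^i$ are then disjoint subsequences of $a$. Let $b^0$ consist of the remaining terms. It contains $a^{(0)}$, so $L_1\le L_0/2$ by \eqref{rest}. Let $E\in\mathscr C_a$ be the Cantor set given by Lemma \ref{glue}.

We claim that for every $\eps>0$, with $C_\eps$ independent of $i\ge0$,
\begin{equation}\label{uniform}
C_\eps^{-1}(R/r)^{s-\eps}\le\frac{\nu_i(r)}{\nu_i(R)}\le C_\eps(R/r)^{t+\eps}\qquad\text{for }0<r\le R\le4L_i.
\end{equation}
For $i=0$ this follows from \eqref{mono}, \eqref{indices} and \eqref{rest}, since $s\le\alpha$ and $\beta\le t$. Let $i\ge1$. If $R\le\rho_i$, it follows from \eqref{indices} and Lemma \ref{tail}. Next, (H1) gives
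\[
L_i\le4\|h_i\|=4\cdot2^{-k_i}\nu_{h_i}(2^{-k_i})\le C2^{-k_i}.
\]
So $[\rho_i,4L_i]$ exceeds the range in (H2) only by bounded factors at its two ends. Hence, if $r\ge\rho_i$, the claim follows from (H2), \eqref{mono} and Lemma \ref{tail}. If $r<\rho_i<R$, multiply the estimates for the pairs $r,\rho_i$ and $\rho_i,R$. This proves \eqref{uniform}. By Lemma \ref{glue}(i) and (iii), $\dim_LE\ge s$ and $\dim_AE\le t$.

For the reverse inequalities, put $R_i=2^{-k_i}$ and $r_i=2^{-k_i-m_i}$. Then $R_i\to0$ and $R_i/r_i\ge2^i$. By (H1), $\nu_i(R_i)\ge32$. So Lemma \ref{glue}(ii) and Lemma \ref{tail} provide $y_i\in E$ with
\[
N_{r_i}(B(y_i,R_i)\cap E)\asymp\nu_{h_i}(r_i)=(R_i/r_i)^{\gamma_i+o(1)},
\]
the last step being (H3). The odd indices give $\dim_LE\le s$, and the even indices give $\dim_AE\ge t$.
\end{proof}

\begin{corollary}\label{separate}
Let $a$ be a positive, decreasing, summable sequence.
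\begin{enumerate}[(i)]
\item $\{\dim_AE:E\in\mathscr C_a\}=[\beta,1]$, except when $\delta(a)=0$ and $\beta=0$. In that case the set is $\{0\}$ if $\{n_k\}$ is bounded, and $\{0,1\}$ otherwise.
\item $\{\dim_LE:E\in\mathscr C_a\}=[0,\alpha]$, except when $\delta(a)=0$ and $\alpha=1$. In that case the set is $\{0,1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Project $\Delta(a)$ onto the two axes.
\end{proof}

\begin{rem}
Both interval theorems of \cite{GHM} for decreasing sequences are special cases. If $a$ is doubling, the terms $a_j$ with $2^n\le j\le2^{n+1}$ lie in a block of boundedly many consecutive scales. These blocks cover all large scales, so $\delta(a)>0$. If $\sup s_{n+1}/s_n<1/2$, the formula for $\dim_LC_a$ in \cite{GHM} gives $\alpha<1$. The sequence of \cite{GHM} with Assouad dimensions $\{0,1\}$ falls under Theorem \ref{main}(ii).
\end{rem}

The following examples answer the specific questions raised in \cite{GHM}. In both, $S=\{k_1<k_2<\dots\}$ is an infinite set of positive integers and $u(l)=\#(S\cap[1,l])$. Note that $u(l')/u(l)\le1+l'-l$ for $k_1\le l\le l'$.

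\begin{example}
Let $a$ consist of the numbers $2^{-k_i}$, each repeated $i$ times. Then $\delta(a)=d^*(S)$, and for $l\ge k_1$
\[
\nu_a(2^{-l})=\sum_{i\le u(l)}i+\sum_{i>u(l)}i\,2^{l-k_i}\asymp u(l)^2.
\]
So $\beta=0$ by Proposition \ref{homog}. The attainable Assouad dimensions form the whole interval $[0,1]$ if $d^*(S)>0$, and the set $\{0,1\}$ if $d^*(S)=0$.
\end{example}

\begin{example}
Let $a$ consist of the numbers $2^{-k_i}$, each repeated $\lceil2^{k_i}/i^2\rceil$ times. Again $\delta(a)=d^*(S)$, and for $l\ge k_1$
\[
2^{-l}\nu_a(2^{-l})\asymp\sum_{i\le u(l)}i^{-2}2^{k_i-l}+\sum_{i>u(l)}i^{-2}\asymp\frac1{u(l)}.
\]
So $\alpha=1$. The attainable Lower Assouad dimensions form the whole interval $[0,1]$ if $d^*(S)>0$, and the set $\{0,1\}$ if $d^*(S)=0$.
\end{example}

\section{$\Phi$-dimensions of complementary sets}\label{phi}

Following \cite{GHM2}, a \emph{dimension function} is a map $\Phi:(0,1)\to[0,\infty)$ such that $F(R)=R^{1+\Phi(R)}$ decreases as $R$ decreases to $0$. Call a pair $(R,r)$ \emph{admissible} if $0<r\le F(R)$. The upper and lower $\Phi$-dimensions, $\udim E$ and $\ldim E$, are defined like $\dim_AE$ and $\dim_LE$, but using only admissible pairs. Constant functions $\Phi>0$ give the Assouad spectra in their monotone form.

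If $\Phi(R)|\log R|$ is bounded, these are the Assouad-type dimensions themselves \cite{GHM2}, and Theorem \ref{main} applies. We now show that the scale density plays no role when this quantity tends to infinity, that is, when $R/F(R)\to\infty$. Bounded factors are then negligible, and a dimension can be adjusted by changing one gap at a time.

\begin{theorem}\label{phithm}
Let $\Phi$ be a dimension function with $\Phi(R)|\log R|\to\infty$ as $R\to0$. For every positive, decreasing, summable sequence $a$,
\[
\{\ldim E:E\in\mathscr C_a\}=[0,\ldim C_a],\qquad
\{\udim E:E\in\mathscr C_a\}=[\udim C_a,\udim D_a].
\]
\end{theorem}

\begin{proof}
By Propositions \ref{homog} and \ref{extremal}, the $\Phi$-dimensions of $C_a$ are determined by the ratios $\nu_a(r)/\nu_a(R)$ over admissible pairs, and every $E\in\mathscr C_a$ has $\ldim E\le\ldim C_a$ and $\udim E\ge\udim C_a$.

\medskip
\noindent\emph{Lower $\Phi$-dimension.} The endpoints are attained by $D_a$ and $C_a$, so let $0<d<\ldim C_a$. Then $\beta>0$, and $\{n_k\}$ is unbounded by Theorem \ref{zeroone}. Take a large $k\in S_{256}$ and put $R_0=2^{-k}$. Let $h$ consist of $64$ terms of $a^{(1)}$ of scale $k$, and extend it to a sequence $b$ by Lemma \ref{tail} with $\rho=R_0/2$. Then $\nu_h(R_0)\ge32$ and $\|b\|\le256R_0$. By that lemma and \eqref{mono}, $\nu_b\asymp\theta\nu_a$ on $(0,4\|b\|]$ with absolute constants. Since $d<\ldim C_a$ and $R/F(R)\to\infty$, for large $k$ we have
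\begin{equation}\label{start}
\nu_b(r)/\nu_b(R)\ge2(R/r)^d\qquad\text{for admissible $(R,r)$ with }R\le4\|b\|.
\end{equation}

Choose $J\ge64$ with $\sum_{j>J}b_j\le F(R_0)$. Let $b[m]$ be $b$ with the terms $b_{J+1},\dots,b_{J+m}$ deleted. It contains $h$, so $\nu_{b[m]}\ge32$ on $(0,R_0]$. Define
\[
\mu(m)=\inf\Bigl\{\frac{\nu_{b[m]}(r)}{\nu_{b[m]}(R)}\Bigl(\frac rR\Bigr)^d:(R,r)\text{ admissible},\ R\le R_0\Bigr\}.
\]
Then $\mu(0)\ge2$. A deletion lowers $\nu_{b[m]}$ by at most $1$, so $\mu(m+1)\ge\mu(m)/2$. For each fixed $r\le F(R_0)$ we have $\lim_m\nu_{b[m]}(r)\le J$, whence $\limsup_m\mu(m)\le J(r/R_0)^d$. Thus $\mu(m)\to0$. Fix the first $m$ with $\mu(m)<1$; it satisfies $\mu(m)\ge1/2$.

We claim that, with an absolute constant,
\begin{equation}\label{stopped}
\nu_{b[m]}(r)/\nu_{b[m]}(R)\ge c(R/r)^d\qquad\text{for admissible $(R,r)$ with }R\le4\|b\|.
\end{equation}
For $R\le R_0$ this is the bound on $\mu(m)$. If $R>R_0$ and $r\le F(R_0)$, it follows from the estimate for the admissible pair $(R_0,r)$, as $R\le1024R_0$. If $r>F(R_0)$, the deleted terms contribute at most
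\[
F(R_0)/r\le\min(1,R_0/r)\le\nu_h(r)/32
\]
to $\nu_b(r)$, and the claim follows from \eqref{start}.

Carry this out for a sequence of values of $k$ that increases rapidly enough. As in the proof of Theorem \ref{main}, the resulting sequences $b^1,b^2,\dots$ are disjoint, and together with the remaining terms $b^0\supset a^{(0)}$ they satisfy the hypotheses of Lemma \ref{glue}. Let $E$ be the set given by that lemma. Part (i), with \eqref{stopped} and \eqref{rest}, shows that $\ldim E\ge d$. Part (ii), with $\mu(m)<1$, gives $y_i\in E$ and admissible pairs $(R_i,r_i)$ such that $R_i\to0$ and $N_{r_i}(B(y_i,R_i)\cap E)\le C(R_i/r_i)^d$. Since $R_i/r_i\to\infty$, we conclude that $\ldim E=d$.

\medskip
\noindent\emph{Upper $\Phi$-dimension.} For $R<L$, write $f_j=\min(a_j/r,1)$ and $G(R,r)=\sum_{j:x_j\le R}f_j$. By Lemma \ref{cover}, $N_r(B(0,R)\cap D_a)\asymp1+G(R,r)$. Let $J$ be the largest index with $x_J>R$, and put $\lambda=f_J/a_J$. As $f_j/a_j$ increases with $j$, any subfamily $b$ of $a$ with $\|b\|\le R$ satisfies
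\[
\nu_b(r)\le\lambda\|b\|+\sum_{j\ge J}(f_j-\lambda a_j)\le\sum_{j\ge J}f_j\le1+G(R,r).
\]
Applying this to the two halves of a ball gives $N_r(B(x,R)\cap E)\le4+2G(R,r)$ for all $E\in\mathscr C_a$ and $x\in E$. In particular $\udim E\le\udim D_a$, as was also shown in \cite{GHM2}.

It remains to attain a given $d$ with $\udim C_a<d<\udim D_a$. By the last estimate applied to $D_a$, there are admissible pairs $(R_0,r_0)$ with $R_0$ arbitrarily small and $G(R_0,r_0)>20(R_0/r_0)^d$. The even indices contribute at least $(G(R_0,r_0)-1)/2>9(R_0/r_0)^d$ to this sum. Lay the corresponding gaps end to end, and let $Z_m$ be the set of the $m+1$ endpoints of the first $m$ of them. Then $\diam Z_m\le R_0$. Define
\[
\mu'(m)=\sup\bigl\{N_r(B(x,R)\cap Z_m)(r/R)^d:x\in\mathbb R,\ (R,r)\text{ admissible}\bigr\}.
\]
We have $\mu'(0)\le1$ and $\mu'(m+1)\le\mu'(m)+1$. By Lemma \ref{cover}, $N_{r_0}(Z_m)>2(R_0/r_0)^d$ for large $m$. So there is $m$ with $2<\mu'(m)\le3$, and we keep this set $Z_m$.

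Repeat the procedure, starting with $R_0\le L/4$ and each time taking $R_0$ less than half the smallest gap already used. We obtain finite sets $E_1,E_2,\dots$ with disjoint families of gaps and diameters $L_{i+1}\le L_i/2$. Let $b^0\supset a^{(0)}$ be the remaining terms and $E_0=C_{b^0}$. Translate the sets $E_i$ so that they lie side by side as in Lemma \ref{glue}, and add the point $0$. This gives $E\in\mathscr C_a$.

The estimate \eqref{count} used only the positions of the sets $E_i$, so it still holds. Observe also that the part of a compact set in any ball of radius $R$ is covered by two balls of radius $R$ centred in the set. For admissible pairs with small $R$ we therefore have $N_r(B(x,R)\cap E_i)\le C(R/r)^d$ for all $i$. Indeed, for $i\ge1$ this is the bound $\mu'(m)\le3$, and for $i=0$ it follows from Proposition \ref{homog} and \eqref{rest}. Hence $\udim E\le d$.

Finally, $\mu'(m)>2$ and the same observation give $y_i\in E_i$ and admissible pairs $(R_i,r_i)$ with
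\[
N_{r_i}(B(y_i,R_i)\cap E_i)>(R_i/r_i)^d\ge1.
\]
In particular $r_i<L_i\to0$. Choose $d'$ with $\udim C_a<d'<d$. Fixing $R$ in the definition of $\udim C_a$ shows that $\nu_a(r)\le Cr^{-d'}$ for small $r$. Thus $(R_i/r_i)^d\le1+\nu_a(r_i)\le Cr_i^{-d'}$, which forces $R_i\to0$. Then $R_i/r_i\to\infty$, and so $\udim E\ge d$.
\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{phithm} do not cover dimension functions for which $\Phi(R)|\log R|$ is unbounded near $0$ without tending to infinity. Nor do they cover the quasi-Assouad dimensions, which correspond to a function $\Phi$ that depends on the set. We have not determined the attainable values in these cases for general sequences.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} N. Angelini, \emph{Attainable forms of intermediate dimensions of complementary sets}, arXiv:2610.35834.

\bibitem{ACM} N. Angelini, C. Cabrelli and U. Molter, \emph{Same gaps, different sets: a survey on complementary sets and their dimensions}, arXiv:2610.28960.

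\bibitem{AM} N. Angelini and U. Molter, \emph{Intermediate dimensions of complementary sets}, arXiv:2412.12999.

\bibitem{BT} A. S. Besicovitch and S. J. Taylor, \emph{On the complementary intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

\bibitem{Fal} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, Chichester, 1997.

\bibitem{Fr} J. M. Fraser, \emph{Assouad dimension and fractal geometry}, Cambridge University Press, 2020.

\bibitem{FY} J. M. Fraser and H. Yu, \emph{Assouad type spectra for some fractal families}, arXiv:1611.08857.

\bibitem{GHM} I. Garc\'ia, K. Hare and F. Mendivil, \emph{Assouad dimensions of complementary sets}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 517--540; arXiv:1604.01234.

\bibitem{GHM2} I. Garc\'ia, K. Hare and F. Mendivil, \emph{Intermediate Assouad-like dimensions}, J. Fractal Geom. \textbf{8} (2021), 201--245.

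\bibitem{HMZ} K. Hare, F. Mendivil and L. Zuberman, \emph{The sizes of rearrangements of Cantor sets}, Canad. Math. Bull. \textbf{56} (2013), 354--365.

\bibitem{KLV} A. K\"aenm\"aki, J. Lehrb\"ack and M. Vuorinen, \emph{Dimensions, Whitney covers, and tubular neighborhoods}, Indiana Univ. Math. J. \textbf{62} (2013), 1861--1889.

\bibitem{Luu} J. Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. \textbf{35} (1998), 23--76.

\end{thebibliography}

\end{document}
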